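\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[A direct proof of a transformation theorem]{A direct proof of the
transformation theorem for non-decreasing numbers of almost Euclidean factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Ch}, L.~Chen proved a transformation theorem for possibly collapsed
manifolds with almost nonnegative Ricci curvature, assuming that the number of
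almost Euclidean factors of concentric balls does not decrease with the radius.
We give a short direct proof, based on the monotonicity of
$\sup_{B_r}|\nabla w|$ in $r$. It uses the Cheeger--Colding almost splitting
theorem and standard elliptic estimates. It needs no earlier transformation
theorem, no gap theorem for harmonic functions and no blow-up argument.
\end{abstract}

\maketitle

\section{Introduction}

A transformation theorem says that one harmonic map is an almost splitting map
on a whole range of scales, once it is multiplied at each scale by a suitable
matrix. The first such theorem is due to Cheeger--Naber \cite{ChN}. Geometric
versions for non-collapsed spaces were proved by Cheeger--Jiang--Naber
\cite{CJN} and Bru\`e--Naber--Semola \cite{BNS}, and
Carron--Mondello--Tewodrose \cite[Theorem 5.14]{CMT} found a direct proof for
non-collapsed maps to $\R^n$. H.~Huang and X.-T.~Huang
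\cite[Theorems 1.7, 1.8]{HH} allowed collapsing, when the number of almost
Euclidean factors of $B_r(p)$ is constant or non-increasing in $r$. Chen
\cite{Ch} treated the non-decreasing case, which is the subject of this note.

Let $(M,p)$ be a complete pointed Riemannian $n$-manifold and write
$B_r=B_r(p)$. The distance from $B_r$ to having $j$ Euclidean factors is
\[
 \theta_j(r)=\inf_{(Z,z)}\ r^{-1}d_{GH}\bigl(B_r,\,B_r((0,z))\bigr),
 \qquad (0,z)\in\R^j\times Z,
\]
where $(Z,z)$ ranges over pointed metric spaces. Given
$\Phi:\R^+\to\R^+$ with $\lim_{t\to0}\Phi(t)=0$, Chen's non-decreasing
condition on the scales between $a$ and $R$ reads
\begin{equation}\label{non-dec}
 \sup_{r\leq t<R}\theta_j(t)\leq\Phi\bigl(\max\{\delta,\theta_j(r)\}\bigr)
 \qquad(a<r<R,\ \ k\leq j\leq n).
\end{equation}
For $v:B_s\to\R^k$ let $G_s(v)$ be the matrix with entries
$\fint_{B_s}\ip{\nabla v^b}{\nabla v^c}$. If it is positive definite,
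Gram--Schmidt gives a unique lower triangular matrix $T_s$ with positive
diagonal such that $G_s(T_sv)=I_k$, the \emph{energy normalization} of $v$.

\begin{Thm}[{\cite[Theorem 1.1]{Ch}}]\label{trans}
For all $n$, $\epsilon>0$ and $\Phi$ as above there are $\delta_0>0$ and
$R_0>4$, depending only on $n,\epsilon,\Phi$, with the following property.
Let $1\leq k\leq n$, $0<\delta<\delta_0$, $0<a\leq1$ and $R\geq R_0$. Suppose
that $\Ric_M\geq-(n-1)\delta$, that \eqref{non-dec} holds, and that
$\theta_k(r)<\delta$ for $a\leq r\leq R$. Then there is a harmonic
$(\epsilon,k)$-splitting map $v:B_2\to\R^k$ with $v(p)=0$ and $G_2(v)=I_k$
such that $T_sv$ is $(\epsilon,k)$-splitting on $B_s$ for every $s\in[a,1]$.
Moreover, in the operator norm,
\begin{equation}\label{matrices}
 \|T_sT_t^{-1}\|\leq(1+3\epsilon)\max\{1,(t/s)^{\epsilon}\}
 \qquad(s,t\in[a,1]).
\end{equation}
\end{Thm}

Inequality \eqref{matrices} implies the matrix estimate of \cite{Ch}, with
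$C(n)=3$.

The proof in \cite{Ch} is by contradiction and induction. It combines the
constant rank theorem of \cite{HH}, limits in the class of $\RCD(0,n)$ spaces,
and a dimension gap for harmonic functions of almost linear growth on such
spaces \cite[Theorem 1.3]{Ch}. We replace these by one observation. The
seminorm $P_r(w)=\sup_{B_r}|\nabla w|$ is non-decreasing in $r$, so an error
that is small at one radius is small at every smaller radius. We move inward
through long intervals of scales, carrying a space of harmonic functions on
which $P_r$ is almost constant across the current interval. A splitting map
made for the next interval must be close to this space, since otherwise
\eqref{non-dec} would give too many Euclidean factors. By monotonicity it stays
close throughout the next interval, and this selects the next subspace. Each
step compares with a new splitting map, so the errors do not accumulate.

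Several ideas are taken from earlier work. Passing to a smaller family of
functions when a factor is lost is Chen's strategy, and she uses $P_r$ and a
choice of good scale in \cite[Lemma 3.1]{Ch}. Lemmas \ref{slow-split} and
\ref{count} below are a finite-scale form of the theorem of
Cheeger--Colding--Minicozzi \cite{CCM} that harmonic functions of linear growth
split the tangent cones at infinity. That theorem was brought into this subject
in \cite{HH}. Pigeonholing scales for a finite-dimensional space of harmonic
functions is familiar from Colding--Minicozzi \cite{CM}, and the upper bound in
Lemma \ref{fresh} is the sharp gradient estimate of \cite{ChN}. We do not
revisit the other results of \cite{Ch}.

Section 2 lists the standard results we quote. Section 3 relates slow growth of
$P_r$ to almost splitting, and Section 4 proves Theorem \ref{trans}.

\section{Preliminaries}

We assume $n\geq2$. (For $n=1$ the hypotheses make $B_2$ an interval, and $v$ is
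signed arclength.) The letter $C$ denotes constants depending only on $n$.

\begin{Def}\label{def-split}
A harmonic map $u:B_r\to\R^q$ is \emph{$(\xi,q)$-splitting} if, for all $b,c$,
\[
 \sup_{B_r}|\nabla u^b|\leq1+\xi,\qquad
 r^2\fint_{B_r}|\Hess u^b|^2<\xi,\qquad
 \fint_{B_r}\bigl|\ip{\nabla u^b}{\nabla u^c}-\delta^{bc}\bigr|<\xi.
\]
\end{Def}

We need the almost splitting theorem only in the following weak form, in which
the ratio of the radii may depend on the error.

\begin{Thm}[{Cheeger--Colding \cite{CC}; see \cite[Lemma 1.21]{ChN}}]\label{CC}
For every $\xi>0$ there are $\tau,\beta,\lambda\in(0,1)$ and $\Lambda\geq1$,
depending only on $n,\xi$, such that for $1\leq q\leq n$ and $r>0$:
\begin{enumerate}
\item if $\Ric\geq-(n-1)\tau r^{-2}$ and $\theta_q(\Lambda r)<\tau$, then $B_r$
carries a $(\xi,q)$-splitting map;
\item if $\Ric\geq-(n-1)\beta r^{-2}$ and $B_r$ carries a $(\beta,q)$-splitting
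map, then $\theta_q(\lambda r)<\xi$.
\end{enumerate}
\end{Thm}

Suppose $\Ric\geq-(n-1)$. Besides Bochner's formula and Bishop--Gromov volume
comparison, we use the cutoff function of \cite[Theorem 6.33]{CC}: there is
$\varphi:M\to[0,1]$, supported in $B_2$ and equal to $1$ on $B_1$, with
$|\Delta\varphi|\leq C$. We also use the weak Harnack and mean value
inequalities, which hold without any lower volume bound
(\cite{SC}; in this form, \cite[Theorems 1.6, 1.7]{WZ}). There is
$\nu=\nu(n)\in(0,1]$ such that, for $h\in C^2(B_{10})$ and a constant $A\geq0$,
\begin{align}
 h\geq0,\quad \Delta h\leq A\quad&\Longrightarrow\quad
 \Bigl(\fint_{B_2}h^\nu\Bigr)^{1/\nu}\leq C\Bigl(\inf_{B_1}h+A\Bigr),
 \label{harnack}\\
 \Delta h\geq-A\quad&\Longrightarrow\quad
 \sup_{B_1}h\leq C\Bigl(\fint_{B_2}|h|+A\Bigr).\label{mean}
\end{align}

\section{Slow spaces of harmonic functions}

Put
\[
 P_r(w)=\sup_{B_r}|\nabla w|,\qquad
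 E_r(w)=\Bigl(\fint_{B_r}|\nabla w|^2\Bigr)^{1/2}.
\]
Then $E_r\leq P_r$, and $P_s\leq P_t$ whenever $s\leq t$.

\begin{Def}
A finite-dimensional space $V$ of harmonic functions, defined on a ball
containing $B_t$, is \emph{$K$-slow on $[s,t]$} if
\[
 0<P_t(w)\leq KP_s(w)<\infty\qquad\text{for all }w\in V\setminus\{0\}.
\]
\end{Def}

In this case $P_r$ and $E_r$ are norms on $V$ for $s\leq r\leq t$. Every
subspace of $V$ is $K$-slow on every subinterval of $[s,t]$.

\begin{Lem}\label{slow-split}
For $\xi\in(0,1]$ there is $\sigma=\sigma(n,\xi)\in(0,\xi]$ such that the
following holds. If $\Ric\geq-(n-1)\sigma r^{-2}$ and $V$ is $(1+\sigma)$-slow
on $[r,10r]$, then $P_r\leq(1+\xi)E_r$ on $V$, and every $E_r$-orthonormal basis
of $V$ is a $(\xi,\dim V)$-splitting map on $B_r$.
\end{Lem}

\begin{proof}
Rescale so that $r=1$. Take $w\in V$ with $P_{10}(w)=1$ and set
$h=1-|\nabla w|^2$. On $B_{10}$ we have $0\leq h\leq1$ and, by Bochner's
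formula,
\begin{equation}\label{bochner}
 \Delta h\leq2(n-1)\sigma-2|\Hess w|^2.
\end{equation}
Slowness gives $\inf_{B_1}h\leq1-(1+\sigma)^{-2}\leq2\sigma$. Since
$h\leq h^\nu$, \eqref{harnack} yields $\fint_{B_2}h\leq C\sigma^\nu$.
Integrating \eqref{bochner} against $\varphi$, we get
\[
 2\int_{B_1}|\Hess w|^2
 \leq\int_{B_2}\bigl(2(n-1)\sigma\varphi-h\Delta\varphi\bigr)
 \leq C\sigma^\nu\vol(B_2).
\]
By volume comparison, $\fint_{B_1}(h+|\Hess w|^2)\leq C\sigma^\nu$. In
particular $1-C\sigma^\nu\leq E_1(w)^2\leq1$. Now divide $w$ by $E_1(w)$. If
$\sigma$ is small, it follows that every $w\in V$ with $E_1(w)=1$ satisfies
\[
 P_1(w)\leq1+\xi,\qquad \fint_{B_1}|\Hess w|^2<\xi,\qquad
 \fint_{B_1}\bigl||\nabla w|^2-1\bigr|<\xi.
\]
For an orthonormal basis $(u^b)$, apply this to each $u^b$ and, for $b\neq c$,
to $w_\pm=(u^b\pm u^c)/\sqrt2$. The identity
$2\ip{\nabla u^b}{\nabla u^c}=|\nabla w_+|^2-|\nabla w_-|^2$ completes the
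proof.
\end{proof}

On a long interval, any fixed bound $K$ is enough to produce a splitting at
some scale.

\begin{Lem}\label{count}
For $K\geq1$ and $\gamma>0$ there are $L\geq10$ and $\kappa>0$, depending only
on $n,K,\gamma$, such that the following holds. Suppose that $t\geq Ls$, that
$\Ric\geq-(n-1)\kappa t^{-2}$, and that $W$ is $K$-slow on $[s,t]$, with
$1\leq d=\dim W\leq n+1$. Then $d\leq n$, and $\theta_d(r)<\gamma$ for some
$r\in[s,t]$.
\end{Lem}

\begin{proof}
Take $\beta,\lambda$ from Theorem \ref{CC}(2) for the error $\gamma$, decreasing
$\beta$ so that $(n+1)^2\beta<1$. Let $\kappa=\sigma=\sigma(n,\beta)$ be given by
Lemma \ref{slow-split}, and let $\zeta=\sigma/(3K)$. Fix an integer
$J\geq\zeta^{-1}(3/\zeta)^{n+1}$ and put $L=10^J/\lambda$.

The unit sphere of $(W,P_t)$ has a $\zeta$-net $w_1,\dots,w_N$ with
$N\leq(3/\zeta)^{n+1}\leq J\zeta$. The function $F(r)=\sum_iP_r(w_i)$ is
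non-decreasing on $(0,t]$, with values in $[0,N]$. Hence one of the radii
$\rho=10^{-j}t$, $1\leq j\leq J$, satisfies $F(10\rho)-F(\rho)\leq\zeta$. Then
$P_{10\rho}(w_i)\leq P_\rho(w_i)+\zeta$ for every $i$. Note that
$\rho>\lambda\rho\geq s$. If $P_t(w)=1$, then $P_\rho(w)\geq1/K$, and comparing
$w$ with a nearest $w_i$ gives
\[
 P_{10\rho}(w)\leq P_\rho(w)+3\zeta\leq(1+\sigma)P_\rho(w).
\]
By Lemma \ref{slow-split}, $B_\rho$ carries a $(\beta,d)$-splitting map $u$.

If $d=n+1$, the matrix $(\ip{\nabla u^b}{\nabla u^c})$ is singular at every
point. So $\sum_{b,c}|\ip{\nabla u^b}{\nabla u^c}-\delta^{bc}|\geq1$ everywhere,
contrary to $(n+1)^2\beta<1$. Thus $d\leq n$, and Theorem \ref{CC}(2) gives
$\theta_d(\lambda\rho)<\gamma$.
\end{proof}

Conversely, a sufficiently good splitting gives a slow space on as long an
interval as we wish.

\begin{Lem}\label{fresh}
For $\eta\in(0,1)$ and $L\geq1$ there are $\tau>0$ and $\Lambda\geq1$, depending
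only on $n,\eta,L$, such that the following holds. If
$\Ric\geq-(n-1)\tau r^{-2}$ and $\theta_q(\Lambda r)<\tau$, where
$1\leq q\leq n$, then there is a harmonic map $u:B_r\to\R^q$ with $u(p)=0$ and
\begin{equation}\label{flat}
 (1-\eta)|x|\leq P_s(x\cdot u)\leq(1+\eta)|x|
 \qquad(x\in\R^q,\ \ r/L\leq s\leq r).
\end{equation}
\end{Lem}

\begin{proof}
Rescale so that $r=1$, and let $\xi\in(0,1)$. For suitable $\tau\leq\xi$ and
$\Lambda$, Theorem \ref{CC}(1) gives a $(\xi,q)$-splitting map $u$ on $B_{10}$,
and we may assume $u(p)=0$. For $|x|=1$ put $h=|\nabla(x\cdot u)|^2-1$. Then
$h\leq C$ and $\fint_{B_{10}}|h|\leq n\xi$, and Bochner's formula gives
$\Delta h\geq-C\xi$. By \eqref{mean} and volume comparison,
$\sup_{B_1}h\leq C\xi$ and $\fint_{B_{1/L}}|h|\leq CL^n\xi$. Therefore
\[
 1-CL^n\xi\leq P_{1/L}(x\cdot u)^2\leq P_1(x\cdot u)^2\leq1+C\xi,
\]
and it suffices to take $\xi$ small in terms of $n,\eta,L$.
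\end{proof}

\section{Transformation theorem}

We first construct a single space that is slow at every scale. Theorem
\ref{trans} then follows from Lemma \ref{slow-split}.

\begin{Prop}\label{all-scales}
For $\sigma\in(0,1]$ there are $\delta_0>0$ and $R_0>4$, depending only on
$n,\sigma,\Phi$, with the following property. Under the hypotheses of Theorem
\ref{trans} with these constants, there is a $k$-dimensional space $V$ of
harmonic functions on $B_{20}$, vanishing at $p$, which is $(1+\sigma)$-slow on
$[s,10s]$ for every $s\in[a,2]$.
\end{Prop}

\begin{proof}
\emph{Constants.} Choose $\eta\in(0,1/(2n))$ so small that
\[
 \mu:=\frac{1+2n\eta}{1-2n\eta}\leq\sqrt{1+\sigma}<2,
\]
and put $K=8/\eta$ and $\gamma_{n+1}=1$. For $j=n,n-1,\dots,1$ in turn, choose
\begin{itemize}
\item $L_j,\kappa_j$ by Lemma \ref{count} for $(K,\gamma_{j+1})$, enlarging
$L_j$ so that $L_j\geq L_{j+1}$ if $j<n$;
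\item $\tau_j,\Lambda_j$ by Lemma \ref{fresh} for $(\eta,L_j^2)$;
\item $\gamma_j>0$ such that $\Phi<\tau_j$ on $(0,\gamma_j]$.
\end{itemize}
Set $R_0=40\max_j\Lambda_j$ and
$\delta_0=\min_j\min\{\gamma_j,\tau_j/400,\kappa_j/400\}$. The curvature
hypotheses of both lemmas then hold at all radii up to $20$.

\emph{Scales.} For $a<r<R$, let $m(r)$ be the largest $j\in\{k,\dots,n\}$ such
that $\theta_j<\tau_j$ on all of $[r,R)$. It exists because $j=k$ qualifies, and
it is non-decreasing in $r$. Put $r_0=20$ and, as long as $r_i>a$, put
\[
 m_i=m(r_i),\qquad r_{i+1}=r_i/L_{m_i}.
\]
This stops at an index $N$ with $r_{N+1}\leq a<r_N$. We construct spaces
$V_0\supset\dots\supset V_N$ of harmonic functions on $B_{20}$, vanishing at
$p$, such that
\begin{equation}\label{induction}
 \dim V_i=m_i,\qquad V_i\text{ is $\mu$-slow on }[r_{i+1},r_i].
\end{equation}
Since $\theta_{m_0}(\Lambda_{m_0}r_0)<\tau_{m_0}$, Lemma \ref{fresh} gives a map
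$B_{20}\to\R^{m_0}$. Its components span a suitable $V_0$.

\emph{Inductive step.} Suppose that $V_i$ is given and $i<N$. Write $t=r_i$,
$s=r_{i+1}$, $m=m_i$ and $q=m_{i+1}\leq m$. As $\Lambda_qt\in[s,R)$, we have
$\theta_q(\Lambda_qt)<\tau_q$. So Lemma \ref{fresh} gives $u:B_t\to\R^q$
satisfying \eqref{flat} at all radii in $[t/L_q^2,t]$. This interval contains
$[r_{i+2},t]$, because $L_m\leq L_q$. We claim that
\begin{equation}\label{close}
 \text{for each $b$ there is $f^b\in V_i$ with }P_s(u^b-f^b)\leq\eta.
\end{equation}

Suppose this fails for some $b$. For $f\in V_i$ and $w=u^b-f$ we then have
$P_s(w)>\eta$. Since $P_s(u^b)\leq P_t(u^b)\leq2$ and $V_i$ is $2$-slow on
$[s,t]$,
\[
 P_t(w)\leq2+2P_s(f)\leq6+2P_s(w)\leq KP_s(w).
\]
Thus $V_i|_{B_t}+\R u^b$ has dimension $m+1$ and is $K$-slow on $[s,t]$. As
$t=L_ms$, Lemma \ref{count} shows that $m+1\leq n$ and that
$\theta_{m+1}(r)<\gamma_{m+1}$ for some $r\in[s,t]\subset(a,R)$. By
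\eqref{non-dec} and the choice of $\gamma_{m+1}$, we get
$\theta_{m+1}<\tau_{m+1}$ on $[r,R)$. Hence $m(t)\geq m+1$, a contradiction.
This proves \eqref{close}.

Let $f=(f^1,\dots,f^q)$, $x\in\R^q$ and $r\in[r_{i+2},s]$. By monotonicity and
\eqref{close},
\[
 P_r\bigl(x\cdot(u-f)\bigr)\leq P_s\bigl(x\cdot(u-f)\bigr)\leq n\eta|x|.
\]
Together with \eqref{flat}, this gives
\[
 (1-2n\eta)|x|\leq P_r(x\cdot f)\leq(1+2n\eta)|x|.
\]
So $V_{i+1}=\operatorname{span}\{f^1,\dots,f^q\}\subset V_i$ satisfies
\eqref{induction}.

\emph{Conclusion.} Since $m_N\geq k$, we can choose a $k$-dimensional subspace
$V\subset V_N$. It is $\mu$-slow on each $[r_{i+1},r_i]$, $0\leq i\leq N$. These
intervals cover $[a,20]$, and $r_i/r_{i+1}\geq10$. Hence, for $s\in[a,2]$, the
interval $[s,10s]$ lies in one of them or in two adjacent ones. So $V$ is
$\mu^2$-slow on $[s,10s]$, and $\mu^2\leq1+\sigma$.
\end{proof}

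\begin{proof}[Proof of Theorem \ref{trans}]
We may assume $\epsilon\leq1$. Let $\sigma=\sigma(n,\epsilon)\leq\epsilon$ be
given by Lemma \ref{slow-split}. Take $\delta_0$, $R_0$ and $V$ from Proposition
\ref{all-scales}, decreasing $\delta_0$ so that $\delta_0\leq\sigma/4$. Then
Lemma \ref{slow-split} applies to $V$ at every radius $s\in[a,2]$.

Let $v$ be an $E_2$-orthonormal basis of $V$. Then $v(p)=0$ and $G_2(v)=I_k$,
and $v$ is $(\epsilon,k)$-splitting on $B_2$. For $s\in[a,1]$ the matrix
$G_s(v)$ is positive definite, and $T_sv$ is an $E_s$-orthonormal basis of $V$.
Hence $T_sv$ is $(\epsilon,k)$-splitting on $B_s$.

It remains to prove \eqref{matrices}. Let $s,t\in[a,1]$, let $x\in\R^k$ be a
unit vector, and put $w=x\cdot T_sv$. Then $E_s(w)=1$, so
$P_s(w)\leq1+\epsilon$. Expanding $w$ in the $E_t$-orthonormal basis $T_tv$
gives
\[
 \bigl|(T_sT_t^{-1})^{\mathsf T}x\bigr|=E_t(w)\leq P_t(w).
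\]
If $t\leq s$, then $P_t(w)\leq P_s(w)\leq1+\epsilon$. If $t>s$, we apply
slowness $\lceil\log_{10}(t/s)\rceil$ times and obtain
\[
 P_t(w)\leq(1+\sigma)^{1+\log_{10}(t/s)}P_s(w)
 \leq(1+\epsilon)^2(t/s)^\epsilon\leq(1+3\epsilon)(t/s)^\epsilon.
\]
Taking the supremum over $x$ proves \eqref{matrices}.
\end{proof}

\end{document}
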